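\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\pen}{\mathsf{pen}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Trading Queries for a Single Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
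A query algorithm knows the position of every symbol it reads. An algorithm that receives a trace from the deletion channel, or a sample from an unknown distribution on the line, knows only the order of what it sees. We show that the second kind of algorithm can simulate the first. Any $q$-query tester for a property of $N$-bit strings that tolerates a constant fraction of edits can be simulated from a single trace of size $O(qN/\log N)$. This has two main consequences:
\begin{enumerate}
\item The best classification error achievable by a union of $k$ intervals, under an arbitrary distribution with arbitrary label noise, can be estimated to any constant accuracy from $\Theta(k/\log k)$ samples. This is asymptotically fewer than the VC dimension. The upper bound extends to $k$-piecewise models with any bounded loss.
\item The edit distance from a string to any regular language can be estimated to within $\eps N$ from one trace of size $O(N/\log N)$, and some regular languages require this much.
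\end{enumerate}
These results answer two questions of Ferreira Pinto Jr.\ and Harms, in the stronger setting of tolerant testing. We also prove that the trade-off $qN/\log N$ is optimal for the underlying estimation task over large alphabets, for all $q$ up to $\log N$.
\end{abstract}

\section{Introduction}

Hundreds of property testers work by reading an input at a few chosen positions. We would like to use them when the data arrives as a random sample whose positions are unknown. Ferreira Pinto Jr.\ and Harms \cite{FH23} identified this obstacle in the following two problems, and introduced the \emph{parity trace}, the list of labels of a sorted sample, to capture it.

\paragraph{1. Property testing for trace reconstruction.}
A \emph{trace} of a string $x$ of length $N$ keeps each symbol independently with probability $\rho$ and hides where the survivors came from. Recovering $x$ exactly at constant $\rho$ is now known to take a quasipolynomial number of traces at most \cite{BVW26} and a superpolynomial number at least \cite{Ope26}. The proposal of \cite{FH23} is to ask instead whether $x$ has some property, ideally from one trace of size $\rho N=o(N)$. They gave testers for three properties of block strings, and asked about regular languages and subsequence-freeness.

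\paragraph{2. Distribution-free sample-based property testing.}
The testing vs.\ learning question \cite{GGR98} asks, in this model, which classes can be tested with fewer samples than their VC dimension. A logarithmic saving is possible for functions of bounded support \cite{GR16,FH25,Wan26}, a class that is invariant under all permutations of the domain. No saving is possible for halfspaces \cite{CFHPS26}. For $k$-alternating functions (equivalently, unions of intervals), the published bounds are $\Omega(k/\log k)$ \cite{BFH21} and $O(k)$. Closing this gap is the next step proposed in \cite{FH23}. In model selection one usually wants even more, namely to estimate the error of the best hypothesis in the class \cite{BH18,KV18}.

\paragraph{This paper.}
We give one reduction that handles both problems. It takes a query algorithm as a black box, and requires only that the algorithm's answer is robust to a small fraction of insertions and deletions.

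\subsection{Simulating Queries from a Single Trace}

\begin{theorem}[Informal; see Theorem~\ref{thm:main} and Corollary~\ref{cor:tester}]
\label{thm:intro}
Suppose a $q$-query tester accepts the strings in $\{0,1\}^N$ within edit distance $\delta N$ of a property $\Psi$, and rejects those at distance at least $\eps N$. Then one trace of expected size
\[
O\!\left(\frac{qN}{\delta^2\log N}\right)
\]
suffices to accept the strings within $\delta N/2$ of $\Psi$ and reject those at distance at least $(\eps+\delta/2)N$.
\end{theorem}

The tester may be adaptive, and its queries may be arbitrarily far apart. The same reduction applies to algorithms that estimate a real parameter, and for non-adaptive algorithms it works over any alphabet. In that generality, its dependence on both $q$ and $N$ is optimal.

\begin{theorem}[Informal; see Theorem~\ref{thm:lower}]
For every $q$ between a large constant and $\log N$, there is a parameter of strings that is Lipschitz in edit distance and is the expected output of a non-adaptive $q$-query algorithm, but whose estimation to constant accuracy requires a trace of size $\Omega(qN/\log N)$.
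\end{theorem}

\paragraph{Related Work.}
When a sample reveals its positions, constant-query testers can be converted into testers using $N^{1-\Omega(1)}$ samples \cite{GR16,FLV15,DGL21}. Theorem~\ref{thm:intro} is a counterpart of those results for hidden positions, where the saving is only logarithmic.

Predicting the behaviour of a larger sample from a smaller one goes back to Good and Toulmin \cite{GT56}. For symmetric statistics, a logarithmic factor is the limit \cite{VV11,OSW16,WY19}. Our use of complex analysis is related to work on lossy population recovery \cite{MS13,PSW17}. The closest technique we know is that of \cite{CDLSS21}, who recover counts of short contiguous substrings from many traces by extrapolating in the deletion rate. We need to handle queries at arbitrary distances, and to do so from one short trace.

\subsection{Distribution-Free Sample-Based Property Testing}

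\begin{theorem}[Informal; see Theorem~\ref{thm:piecewise}]
For every sufficiently small constant $\eps$, the sample complexity of estimating, to within $\eps$, the error of the best $k$-alternating function under an arbitrary distribution on $\R\times\{0,1\}$ is $\Theta(k/\log k)$. The upper bound holds for $k$-piecewise models built from any class of bounded losses of constant pseudo-dimension.
\end{theorem}

So one can tell how well such a model fits before there is enough data to fit it. The lower bound is from \cite{BFH21}. Blum and Hu \cite{BH18} solve the same estimation problem with $O(k)$ unlabeled samples and a constant number of actively chosen labels. Our bound counts all samples and makes no queries.

As a special case, the total variation distance between two densities on $\R$ that cross at most $k$ times can be estimated from $O(k/\log k)$ samples. The non-tolerant version of that problem was studied in \cite{DKN15}.

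\subsection{Property Testing for Trace Reconstruction}

\begin{theorem}[Informal; see Theorems~\ref{thm:regular} and~\ref{thm:regular-lower}]
For every regular language and every constant $\eps>0$, the edit distance to the language can be estimated to within $\eps N$ from one trace of expected size $O(N/\log N)$. There is a binary regular language for which this is optimal.
\end{theorem}

This includes freeness from any fixed subsequence, over any finite alphabet. For regular languages in the query model, see \cite{AKNS01,FMR10}.

\subsection{Proof Overview}

\paragraph{Upper bound.}
Turn the trace into a Poisson sample of rate $\theta$, and stretch it back to full length using an independent Poisson clock of the same rate. The result is $x$ read along a random time change. For large $\theta$ it is close to $x$ in edit distance, but we can only produce it for $\theta\le\rho$. Let $p(\theta)$ be the expected output of the query algorithm on this string.

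Two facts let us compute $p$ at a large rate from its values at small rates. First, $p$ extends analytically to the right half-plane, with
\[
|p(\theta)|\le(|\theta|/\Re\theta)^{2q},
\]
\emph{however far apart the queries are}. Extrapolation therefore amplifies errors by only $e^{O(q/\rho)}$ when $\delta$ is constant.

Second, one trace determines $p(\theta)$ for $\theta\le\rho$ up to error $N^{-\Omega(1)}$. To arrange this, we add random delays to the clock at three scales. They cost $o(N)$ edits, and they reduce the influence of each symbol of the trace below $N^{-1/2}$. The two estimates balance at $\rho\approx q/\log N$.

\paragraph{Lower bound.}
Moment matching hides a bit in the length of a run, so that a trace reveals it with advantage only $e^{-\Omega(1/\rho)}$. We hide codewords in groups of $\Theta(q)$ runs. A window of $q$ symbols detects the code. A trace must combine $\Omega(q)$ hidden bits to detect it, which has advantage $e^{-\Omega(q/\rho)}$.

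\subsection{Discussion \& Open Problems}

Our bounds are tight only for constant accuracy. For $k$-alternating functions we use $O(k/(\eps^7\log k))$ samples, and it is natural to ask whether $O(k/(\eps^2\log k))$ suffice. The lower bound for growing $q$ uses a large alphabet, and the one for regular languages applies to tolerant testing. We have not determined whether either restriction is needed. Finally, our reduction relies on the order of the line. It would be interesting to extend it to polygons or decision trees in the plane.

\section{Preliminaries}

Logarithms are natural. We write $\ed(x,y)$ for the least number of insertions, deletions and substitutions that turn $x$ into $y$. A \emph{$\rho$-trace} keeps each symbol with probability $\rho$. The alphabet $\Sigma$ may be infinite, and all functions are assumed measurable.

\begin{definition}[Query Statistic]
A \emph{$q$-query statistic} is a function $f:\Sigma^N\to[0,1]$ of the form
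\[
f(x)=\E\,[g(x_{i_1},\dots,x_{i_q})],
\]
where the positions $i_1<\dots<i_q$ and the function $g:\Sigma^q\to[0,1]$ are random and do not depend on $x$. Equivalently, $f$ is the expected output of a non-adaptive $q$-query algorithm.
\end{definition}

A \emph{Poisson trace of rate $\theta$} replaces each symbol of $x$ by an independent $\Poi(\theta)$ number of copies. The following conversion is from \cite[Section~7]{FH23}.

\begin{fact}
\label{fact:poisson}
For $\theta\le\rho$, a $\rho$-trace can be converted into a Poisson trace of rate $\theta$.
\end{fact}
\begin{proof}
Keep each symbol of the trace with probability $(1-e^{-\theta})/\rho$. Repeat each kept symbol according to $\Poi(\theta)$ conditioned on being positive.
\end{proof}

The next observation connects traces to samples.

\begin{fact}
\label{fact:samples}
Let $x$ be the sorted list of $N$ independent samples from a distribution on an ordered set. A $\rho$-trace of $x$ is the sorted list of $\Bin(N,\rho)$ of these samples. An algorithm can therefore obtain the trace by drawing only those samples, without ever generating $x$.
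\end{fact}

\section{Simulating Queries from a Single Trace}

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $\delta,\eta\in(0,1/2]$, let $q\ge1$ and $N\ge2$, and suppose
\begin{equation}
\label{eq:rho}
\frac{C\,(q+\log(1/\eta))}{\delta^2\log N}\le\rho<1 .
\end{equation}
For every $x\in\Sigma^N$ there is a random string $\tilde x\in\Sigma^N$ with $\E[\ed(x,\tilde x)]\le\delta N$ and the following property. For every $q$-query statistic $f$, an algorithm that does not know $x$ and receives one $\rho$-trace of $x$ outputs $\E[f(\tilde x)]\pm\eta$ with probability at least $1-N^{-1/20}$.
\end{theorem}

Condition \eqref{eq:rho} implies that $q$, $\delta^{-2}$ and $\log(1/\eta)$ are all at most $(\log N)/C$, and that $\rho\ge C/\log N$. In particular, by taking $C$ large we may assume that $N$ is large.

\subsection{Stretching a Trace}

Fix a symbol $\sigma\in\Sigma$. Extend $x$ to $[0,\infty)$ by setting $x(t)=x_{\lceil t\rceil}$ for $0<t\le N$ and $x(t)=\sigma$ otherwise. Let $\tau_1<\tau_2<\cdots$ be a Poisson process of rate $\theta$, let $\tau_0=0$, and put $y_n=x(\tau_n)$. Then $y_1y_2\cdots$ is a Poisson trace of rate $\theta$ followed by infinitely many copies of $\sigma$, and $y_0=\sigma$.

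\paragraph{The clock.}
Let $0=T_0<T_1<T_2<\cdots$ be an independent Poisson process of rate $\theta$. For $s\in[T_n,T_{n+1})$ define
\[
y(s)=y_n,\qquad X_\theta(s)=\tau_n,
\]
so that $y(s)=x(X_\theta(s))$. The process $X_\theta$ jumps at rate $\theta$, and its jumps are exponential with mean $1/\theta$. Its increments are independent, and an increment over time $s$ has mean $s$ and variance $2s/\theta$.

\paragraph{The delays.}
Let $B=\lceil N^{0.4}\rceil$ and $B'=\lceil N^{0.7}\rceil$. Take independent uniform random variables
\[
U\in[0,N^{0.95}],\qquad V_b\in[0,N^{0.35}],\qquad V'_b\in[0,N^{0.65}]\qquad(b\ge1),
\]
and for $i\in[N]$ put
\[
s(i)=i+U+\sum_{b\le i/B}V_b+\sum_{b\le i/B'}V'_b .
\]
Thus $i\le s(i)\le i+3N^{0.95}$ and $s(i+1)\ge s(i)+1$. The delays do not depend on $\theta$.

\paragraph{The test statistic.}
Define
\[
H_\theta(y)=\E\big[f\big(y(s(1)),\dots,y(s(N))\big)\;\big|\;y\big],
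\qquad p(\theta)=\E[H_\theta(y)],
\]
where the first expectation is over the clock and the delays. Note that $H_\theta(y)$ can be computed from the Poisson trace alone. Finally, set
\[
\theta_*=32/\delta^2,\qquad \tilde x_i=x\big(X_{\theta_*}(s(i))\big),
\]
so that $p(\theta_*)=\E[f(\tilde x)]$.

\begin{lemma}
\label{lem:close}
$\E[\ed(x,\tilde x)]\le\delta N$.
\end{lemma}
\begin{proof}
Condition on the delays, and write $t_i=X_{\theta_*}(s(i))$ and $t_0=0$. Call $i$ \emph{bad} if $t_i>N$ or $\lceil t_i\rceil=\lceil t_{i-1}\rceil$. The remaining indices give a common subsequence of $x$ and $\tilde x$. So $\ed(x,\tilde x)$ is at most twice the number of bad indices.

For $i\le N-4N^{0.95}$, the variable $t_i$ has mean at most $N-N^{0.95}$ and variance at most $N$. Hence $\Pr[t_i>N]\le N^{-0.9}$.

Modulo 1, each jump has density at least $e^{-\theta_*}\ge N^{-1/4}$. We may therefore regard each jump as being, with probability $N^{-1/4}$, exactly uniform modulo 1. For $i>\sqrt N$, such a jump occurs before time $s(i-1)$ except with probability at most $1/N$. So $t_{i-1}$ modulo 1 is within total variation distance $1/N$ of uniform.

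The increment $t_i-t_{i-1}$ is at least the increment $Z$ over the unit of time following $s(i-1)$. This $Z$ is independent of $t_{i-1}$, with mean 1 and variance $2/\theta_*$. Thus
\[
\Pr\big[\lceil t_i\rceil=\lceil t_{i-1}\rceil\big]\le\E[(1-Z)_+]+\frac1N\le\frac\delta4+\frac1N .
\]
The expected number of bad indices is at most $\delta N/4+O(N^{0.95})\le\delta N/2$.
\end{proof}

\subsection{Expected Value of the Test Statistic}

\begin{lemma}
\label{lem:analytic}
The function $p$ extends analytically to $\{\Re\theta>0\}$, where it satisfies $|p(\theta)|\le(|\theta|/\Re\theta)^{2q}$.
\end{lemma}
\begin{proof}
Let $K_{\theta,s}$ be the law of $X_\theta(s)$. It has an atom of mass $e^{-\theta s}$ at 0. Summing over the number of jumps, its density on $t>0$ is
\[
k_{\theta,s}(t)=\sum_{n\ge1}e^{-\theta s}\frac{(\theta s)^n}{n!}\cdot\frac{\theta^nt^{n-1}e^{-\theta t}}{(n-1)!}
=\theta^2s\,e^{-\theta(s+t)}\sum_{n\ge0}\frac{(\theta^2st)^n}{n!\,(n+1)!}.
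\]
Let $v$ have the semicircle density $\frac2\pi\sqrt{1-v^2}$ on $[-1,1]$. Its odd moments vanish and $\E[v^{2n}]=4^{-n}(2n)!/(n!(n+1)!)$. Hence $\E[e^{2av}]=\sum_na^{2n}/(n!(n+1)!)$, and
\[
k_{\theta,s}(t)=\theta^2s\cdot\E_v\Big[\exp\big(-\theta\,(s+t-2v\sqrt{st})\big)\Big].
\]
Use this formula and the atom $e^{-\theta s}$ to define a complex measure $K_{\theta,s}$ for $\Re\theta>0$. Taking absolute values inside the expectation gives
\[
|k_{\theta,s}(t)|\le\left(\frac{|\theta|}{\Re\theta}\right)^2k_{\Re\theta,s}(t).
\]
Since $K_{\Re\theta,s}$ is a probability measure, $K_{\theta,s}$ has total variation norm at most $(|\theta|/\Re\theta)^2$, for every $s$.

Condition on $g$, the query positions and the delays. Let $\Delta_1=s(i_1)$ and $\Delta_j=s(i_j)-s(i_{j-1})$ for $j\ge2$. By independence of increments, $p(\theta)$ is the average of
\[
\int g\big(x(t_1),x(t_1+t_2),\dots,x(t_1+\dots+t_q)\big)\prod_{j=1}^qK_{\theta,\Delta_j}(dt_j).
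\]
This expression makes sense for $\Re\theta>0$ and obeys the stated bound. Since $s+t-2v\sqrt{st}\ge0$, on the set $\{\Re\theta\ge a,\ |\theta|\le b\}$ we have $|K_{\theta,s}|\le(b/a)^2K_{a,s}$. Analyticity follows by dominated convergence.
\end{proof}

We extrapolate using interpolation with a Blaschke product.

\begin{lemma}
\label{lem:extrapolate}
Let $A\ge2$, let $n\ge1$, and put $a_j=1-\frac{n+j}{2nA}$ for $j\in[n]$. There are real coefficients $c_j$ with $\sum_j|c_j|\le e^{8n}$ such that every analytic function $F$ with $|F|\le1$ on the open unit disc satisfies
\[
\Big|F(0)-\sum_{j=1}^nc_jF(a_j)\Big|\le e^{-n/(2A)}.
\]
\end{lemma}
\begin{proof}
Let $b(z)=\prod_j\frac{a_j-z}{1-a_jz}$, which has modulus 1 on the unit circle, and let $c_j=-b(0)/(a_jb'(a_j))$. For $r<1$ close to 1, the residue theorem gives
\[
F(0)-\sum_jc_jF(a_j)=\frac1{2\pi i}\oint_{|z|=r}\frac{b(0)F(z)}{z\,b(z)}\,dz .
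\]
Letting $r\to1$ bounds the left side in absolute value by $b(0)=\prod_ja_j\le e^{-n/(2A)}$.

We have $1-a_ia_j\le2/A$ and $|a_i-a_j|=|i-j|/(2nA)$. Therefore
\[
|c_j|\le\prod_{i\ne j}\frac{1-a_ia_j}{|a_i-a_j|}\le\frac{(4n)^{n-1}}{(j-1)!\,(n-j)!}.
\]
These bounds sum to $(8n)^{n-1}/(n-1)!\le e^{8n}$.
\end{proof}

\subsection{Concentration of the Test Statistic}

\begin{lemma}
\label{lem:stable}
For $\theta\le1$, inserting one symbol into $y_1y_2\cdots$ changes $H_\theta(y)$ by at most $4qN^{-0.55}/\theta$.
\end{lemma}
\begin{proof}
Let $y'$ be obtained by inserting a symbol at index $r\ge1$. Couple the clocks by inserting, at time $T=T_r$, a new interval whose length $E$ is exponential with mean $1/\theta$. Then
\[
y'(s)=y(s)\ \text{ for }s<T,\qquad y'(s)=y(s-E)\ \text{ for }s\ge T+E .
\]
Condition on both clocks, on $g$, and on the query positions. Only the delays remain random.

Write $s_0=0$, $s_j=s(i_j)$ and $S=(s_1,\dots,s_q)$, and let $G(S)=g(y(s_1),\dots,y(s_q))$. The gaps $\Delta_j=s_j-s_{j-1}$ are independent, because they involve disjoint sets of delays. Let $S^{(j)}$ be obtained from $S$ by replacing $\Delta_j$ with $\Delta_j-E$, and let $\mathcal A_j$ be the set of vectors with $s_{j-1}<T\le s_j$.

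There are three ways the queries can fall.
\begin{itemize}
\item If $s_q<T$, the outputs on $y$ and $y'$ agree.
\item If $s_{j-1}<T$ and $s_j\ge T+E$, that is, if $S^{(j)}\in\mathcal A_j$, then the output on $y'$ is $G(S^{(j)})$.
\item Otherwise some $s_j$ lies in $[T,T+E)$. Since each $s_j$ includes $U$, this has probability at most $qEN^{-0.95}$.
\end{itemize}
So the expected outputs differ by at most $qEN^{-0.95}+\sum_jd_j$, where
\[
d_j=\Big|\E\big[G(S^{(j)})\mathbf 1_{\mathcal A_j}(S^{(j)})\big]-\E\big[G(S)\mathbf 1_{\mathcal A_j}(S)\big]\Big| .
\]
Let $D_j$ be the largest possible value of $\Delta_j$. Condition on the other gaps. Both terms vanish unless $T-D_j\le s_{j-1}<T$, and they differ by at most the total variation distance between $\Delta_j$ and $\Delta_j-E$. Thus
\[
d_j\le\mathrm{TV}(\Delta_j,\Delta_j-E)\cdot\Pr[T-D_j\le s_{j-1}<T].
\]
The first factor is at most $E/J$ if $\Delta_j$ includes a delay that is uniform on $[0,J]$. For $j\ge2$, the second factor is at most $D_jN^{-0.95}$. Now consider the delays included in $\Delta_j$.
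\begin{enumerate}
\item If they include $U$ (so $j=1$) or some $V'_b$, then $d_j\le EN^{-0.65}$.
\item If not, but they include some $V_b$, then $D_j\le2N^{0.7}$ and $d_j\le2EN^{-0.6}$.
\item If there are none, then $D_j\le N^{0.4}$ and $d_j\le N^{-0.55}$.
\end{enumerate}
The total is at most $q(1+3E)N^{-0.55}$. Take the expectation over $E$.
\end{proof}

\begin{lemma}
\label{lem:variance}
For $\rho/2\le\theta\le\rho$, we have $\mathrm{Var}[H_\theta(y)]\le N^{-0.09}$.
\end{lemma}
\begin{proof}
The sequence $y$ is a function of $N$ independent $\Poi(\theta)$ counts, and changing a count by one inserts or deletes one symbol. By Lemma~\ref{lem:stable} and the Efron--Stein inequality, the variance is at most $N\theta\,(4qN^{-0.55}/\theta)^2=16q^2N^{-0.1}/\theta$. Both $q$ and $1/\theta$ are at most $\log N$.
\end{proof}

\subsection{Correctness of the Algorithm}

Set
\[
A=\theta_*/\rho,\qquad n=\big\lceil2A\log(2\cdot4^q/\eta)\big\rceil,\qquad\theta_j=\rho\cdot\frac{n+j}{2n}\quad(j\in[n]),
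\]
and let $c_j$ be the coefficients from Lemma~\ref{lem:extrapolate}. The algorithm has two steps:
\begin{enumerate}
\item For each $j$, use Fact~\ref{fact:poisson} to convert the trace into a Poisson trace $y^{(j)}$ of rate $\theta_j$.
\item Output $\hat p=\sum_{j=1}^nc_j\,(\theta_j/\theta_*)^{2q}\,H_{\theta_j}(y^{(j)})$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $|z|<1$, the point $\theta=\theta_*(1-z)$ satisfies $|\theta|^2<2\theta_*\Re\theta$, so $|\theta|/\Re\theta<2/|1-z|$. By Lemma~\ref{lem:analytic}, the function
\[
F(z)=\Big(\frac{1-z}2\Big)^{2q}p\big(\theta_*(1-z)\big)
\]
is analytic and bounded by 1 on the unit disc. We have $p(\theta_*)=4^qF(0)$. Since $\theta_j=\theta_*(1-a_j)$, we also have $\E[\hat p]=4^q\sum_jc_jF(a_j)$. Lemma~\ref{lem:extrapolate} gives
\[
|\E[\hat p]-p(\theta_*)|\le4^qe^{-n/(2A)}\le\eta/2 .
\]
By \eqref{eq:rho}, $n=O((\log N)/C)$. So for large $C$ we have $e^{8n}\le N^{0.005}$ and $\eta\ge N^{-0.005}$. By Lemma~\ref{lem:variance} and the triangle inequality for standard deviations, $\hat p$ has standard deviation at most $e^{8n}N^{-0.045}\le N^{-0.04}$. By Chebyshev's inequality, $|\hat p-\E[\hat p]|\le\eta/2$ except with probability $4N^{-0.07}\le N^{-1/20}$. Together with Lemma~\ref{lem:close}, this proves the theorem.
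\end{proof}

In the following corollaries, if the stated value of $\rho$ is at least 1, the algorithm is given the whole string.

\begin{corollary}
\label{cor:parameter}
Let $\Phi:\Sigma^N\to\R$ satisfy $|\Phi(x)-\Phi(x')|\le\ed(x,x')/N$. Suppose some $q$-query statistic is within $\eps\le1/2$ of $\Phi$ everywhere. Then $\Phi(x)$ can be estimated to within $3\eps$, with probability at least $1-N^{-1/20}$, from one trace with
\[
\rho=O\!\left(\frac{q+\log(1/\eps)}{\eps^2\log N}\right).
\]
\end{corollary}
\begin{proof}
Take $\delta=\eta=\eps$ in Theorem~\ref{thm:main}. Then $|\E[f(\tilde x)]-\Phi(x)|\le2\eps$.
\end{proof}

\begin{corollary}
\label{cor:tester}
Let $\Sigma$ be finite with $|\Sigma|\ge2$, and let $\Psi\subseteq\Sigma^N$. Suppose an adaptive $q$-query tester distinguishes $\ed(x,\Psi)\le\delta N$ from $\ed(x,\Psi)\ge\eps N$ with probability $2/3$. Then one trace with $\rho=O(q\log|\Sigma|/(\delta^2\log N))$ suffices to distinguish $\ed(x,\Psi)\le\delta N/2$ from $\ed(x,\Psi)\ge(\eps+\delta/2)N$ with probability $2/3$.
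\end{corollary}
\begin{proof}
Amplify the tester to success probability $0.9$, using $q'=O(q)$ queries, and let $a(x)$ be its acceptance probability. Then $a/|\Sigma|^{q'}$ is a $q'$-query statistic: guess all $q'$ answers uniformly, query the positions the tester would query given those answers, and output 1 if every guess is correct and the tester accepts.

Apply Theorem~\ref{thm:main} to this statistic, with $\delta/20$ in place of $\delta$ and $\eta=|\Sigma|^{-q'}/4$. This estimates $\E[a(\tilde x)]$ to within $1/4$. By Markov's inequality, $\ed(x,\tilde x)\le\delta N/2$ with probability at least $0.9$. So $\E[a(\tilde x)]$ is at least $0.81$ in the first case and at most $0.19$ in the second.
\end{proof}

\section{Lower Bound for Simulating Queries}

\begin{theorem}
\label{thm:lower}
There are absolute constants $c,C>0$ such that the following holds for all large $N$ and all integers $q$ with $C\le q\le\log N$. There is a $q$-query statistic $f$, over an alphabet of size at most $N$, with $|f(x)-f(x')|\le\ed(x,x')/N$, that cannot be estimated to within $c$ with probability $2/3$ from a $\rho$-trace with $\rho\le cq/\log N$.
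\end{theorem}

\subsection{Hiding One Bit}

We use the moment-matching method of \cite{VV11,WY19}, with an explicit pair of priors.

\begin{lemma}
\label{lem:priors}
There are constants $\beta,C_1>0$ such that for every integer $M\ge2$ there are distributions $\mu_+$ on $[1,M^2]$ and $\mu_-$ on $[0,M^2]$ with the following properties.
\begin{enumerate}
\item They have the same mean $m\in[1,C_1]$, and $\mu_-(0)\ge\beta$.
\item For $\lambda=1/(20M)$, the laws $P_\pm$ of $\Poi(\lambda W)$ with $W\sim\mu_\pm$ satisfy $\|P_+-P_-\|_1=O(e^{-M})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z=\{0,2,3\}\cup\{j^2:j\in[M]\}$ and $R(t)=\prod_{z\in Z}(t-z)$. Put $\nu(z)=R'(0)/R'(z)$ for $z\in Z$. By Lagrange interpolation, $\sum_z\nu(z)z^l=0$ for $0\le l\le M+1$. We have $\nu(0)=1$, and
\[
|\nu(j^2)|=\frac{12\,(M!)^2}{(M-j)!\,(M+j)!\,|j^2-2|\,|j^2-3|}=O(j^{-4}).
\]
For $z\in\{2,3\}$ we have $|\nu(z)|=(6/z)\prod_{j\le M}|1-z/j^2|^{-1}=O(1)$. Hence $\sum_z|\nu(z)|(1+z)=O(1)$.

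Let $\mu_-$ be the normalized positive part of $\nu$, and $\mu_+$ its normalized negative part. This gives the first property. For the second, expand the generating function $\E[e^{\lambda W(w-1)}]$ in powers of $w-1$. The terms of degree at most $M$ agree under $\mu_+$ and $\mu_-$, and the coefficients of $(w-1)^l$ have $\ell_1$ norm $2^l$. So
\[
\|P_+-P_-\|_1\le2\sum_{l>M}\frac{(2\lambda M^2)^l}{l!}\le2\sum_{l>M}(e/10)^l=O(e^{-M}).\qedhere
\]
\end{proof}

\subsection{Construction of YES and NO Distributions}

Fix a constant $K\ge1$ with $e^{-K}\le\beta/2$, and put
\[
\kappa=\frac{\beta^2}{300KC_1},\qquad r=\Big\lfloor\frac q{40KC_1}\Big\rfloor .
\]
Since $q\ge C$, we may assume that $r$ is large. By the Gilbert--Varshamov bound there is a linear code $\cC\subseteq\{\pm1\}^r$, of size at most $e^{\kappa^2r/8}$, whose dual has minimum distance at least $\kappa'r$ for a constant $\kappa'>0$. Apply Lemma~\ref{lem:priors} with $M=\lceil C_2(\log N)/r\rceil$, for a large constant $C_2$, and let $G=\lfloor N/(2rKm)\rfloor$.

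The alphabet consists of the \emph{cells} $(\gamma,j,\sigma)\in[G]\times[r]\times\{\pm1\}$, ordered lexicographically. Cells with the same $\gamma$ form a \emph{group}, and cells with the same $(\gamma,j)$ form a \emph{pair}.

Each group independently draws a sign vector $b$. It is uniform in $\cC$ in the YES case, and uniform in $\{\pm1\}^r$ in the NO case. The cell $(\gamma,j,\sigma)$ then draws an independent weight $W$ from $\mu_{\sigma b_j}$. The input $x$ is the sorted list of $N$ independent cells, drawn with probability proportional to their weights.

The weights have mean $m$ given the signs, and are at most $M^2=O(\log^2N)$. So their total is $(1+o(1))N/K$ with probability $1-o(1)$.

\subsection{Information Bound}

\begin{lemma}
\label{lem:indist}
If $\rho\le\lambda/(2K)$, the traces of $x$ in the YES and NO cases have total variation distance $o(1)$.
\end{lemma}
\begin{proof}
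Suppose we observe a $\Poi(\lambda W)$ count for each cell. This is a sample of $(1+o(1))\lambda N/K$ independent cells. By Fact~\ref{fact:samples} it suffices to simulate the trace, except with probability $o(1)$.

Given $b_j$, the counts of a pair have law $Q+b_j\Delta$, where
\[
Q=\tfrac12(P_+\otimes P_-+P_-\otimes P_+),\qquad\Delta=\tfrac12(P_+\otimes P_--P_-\otimes P_+).
\]
Here $\|\Delta\|_1=O(e^{-M})$. Expand the product over the $r$ pairs in a group. For nonempty $J\subseteq[r]$, the coefficient $\E[\prod_{j\in J}b_j]$ is zero in the NO case. It is also zero in the YES case, unless $J$ is a dual codeword. So the two laws of a group differ in $\ell_1$ by at most $2^r\|\Delta\|_1^{\kappa'r}$. This is at most $N^{-2}$ when $C_2$ is large, since $r\le\log N$. Sum over the $G\le N$ groups.
\end{proof}

\subsection{Separating the Cases with Queries}

For a set $S$ of cells, a group $\gamma$ and a codeword $u\in\cC$, define the \emph{score}
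\[
\sum_{j\in[r]}\sum_{\sigma=\pm1}\sigma u_j\,\mathbf 1[(\gamma,j,\sigma)\in S].
\]
For a string $w$, let $\phi(w)\in[0,r]$ be the maximum of 0 and all scores of the set of cells occurring in $w$. For a string $x$ of any length, put
\[
f_0(x)=\frac1{Nr}\sum_{i=1}^{|x|}\phi(x_i\cdots x_{i+q-1}),
\]
truncating windows at the end of $x$. On strings of length $N$ this is a $q$-query statistic. One edit changes at most $q$ of the terms by at most 2 each, and adds or removes at most one term. So it changes $f_0$ by at most $(2q/r+1)/N=O(1/N)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $x^\circ$ be the sorted string containing $\Poi(KW)$ copies of each cell. Its length is $(1+o(1))N$ with probability $1-o(1)$, so it can be coupled with $x$ to be within $o(N)$ edits. It therefore suffices to evaluate $f_0(x^\circ)$. The \emph{length} of a group is the number of symbols it contributes to $x^\circ$. Its mean is $2rKm\le q/20$.

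\textbf{YES case.} A cell with weight from $\mu_+$ occurs with probability at least $1-\beta/2$, and one with weight from $\mu_-$ with probability at most $1-\beta$. So the score of a whole group against its own sign vector has mean at least $\beta r/2$.

Call a group \emph{good} if this score is at least $\beta r/4$ and its length is at most $q/2$. By Hoeffding's and Markov's inequalities, each group is good with probability at least $0.8$. Hence at least $G/2$ groups are good, with probability $1-o(1)$.

A good group has at least $\beta r/4$ symbols. The window starting $\lfloor q/2\rfloor$ positions before any one of them contains the whole group. Thus
\[
f_0(x^\circ)\ge\frac1N\cdot\frac G2\cdot\frac{\beta r}4\cdot\frac\beta4-o(1)\ge4\kappa .
\]

\textbf{NO case.} Within each group, a window contains exactly the occurring cells from some interval of cells. Call a group \emph{bad} if the occurring cells in some interval have score above $\kappa r$ for some $u\in\cC$.

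Complete pairs contribute independent symmetric variables in $[-1,1]$ to a score, and an interval has at most two incomplete pairs. So even after conditioning on the counts of any one pair, Hoeffding's inequality and a union bound show that a group is bad with probability at most
\[
\pi_r=4r^2\,|\cC|\,e^{-(\kappa r-3)^2/(2r)}\le4r^2e^{-\kappa^2r/8}.
\]
The number of windows meeting a group is at most $q$ plus its length. Write the length as a sum over pairs, and condition on each pair in turn. This shows that the expected number of windows meeting a bad group is at most $G(q+2rKm)\pi_r=O(\pi_rN)$. Every other window has $\phi\le\kappa r$. Since $r$ is large, $f_0(x^\circ)\le2\kappa$ with probability at least $0.99$.

An estimate of $f_0(x)$ to within $\kappa/2$ would therefore distinguish the two cases. By Lemma~\ref{lem:indist} this is impossible when $\rho\le\lambda/(2K)$, and $\lambda/(2K)=\Omega(q/\log N)$. Dividing $f_0$ by a constant gives the required $f$.
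\end{proof}

\section{Distribution-Free Sample-Based Property Testing}

Let $\cH$ be a countable class of loss functions $\R\times\cZ\to[0,1]$, of pseudo-dimension at most $d$, where $d\ge1$. Let $\cH_k$ consist of the functions obtained by partitioning $\R$ into at most $k$ intervals and using a member of $\cH$ on each. For a distribution $\cD$ on $\R\times\cZ$, define
\[
\opt_k(\cD)=\inf_{h\in\cH_k}\E_\cD[h].
\]
When $\cZ=\{0,1\}$ and $\cH$ consists of the 0/1 losses of the two constant predictors, this is the error of the best $(k-1)$-alternating function.

\begin{theorem}
\label{thm:piecewise}
For $k\ge2$ and $0<\eps<1/2$, the value $\opt_k(\cD)$ can be estimated to within $\eps$, with probability $2/3$, from $O\big(kd^2/(\eps^7\log k)\big)$ samples of $\cD$.
\end{theorem}

We first reduce to a local computation on strings. The decomposition into blocks follows the approach of \cite{BH18}.

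Let $\Sigma=\R\times\cZ$. The \emph{loss} of a string $w$ over $\Sigma$ is $\inf_{h\in\cH}\sum_ih(w_i)$. Let $\cost_k(w)$ be the least total loss of a partition of $w$ into at most $k$ consecutive pieces. For a price $\gamma\ge0$ and a partition $P$, let $\pen_\gamma(P)$ be its total loss plus $\gamma(|P|-1)$. Put $\phi_\gamma(w)=\min_P\pen_\gamma(P)$.

Then $0\le\phi_\gamma(w)\le|w|$, and one edit changes $\phi_\gamma$ by at most 1. Splitting a piece never increases the total loss, so
\begin{equation}
\label{eq:additive}
\phi_\gamma(u)+\phi_\gamma(v)\le\phi_\gamma(uv)\le\phi_\gamma(u)+\phi_\gamma(v)+\gamma .
\end{equation}

\begin{lemma}
\label{lem:dual}
Let $x\in\Sigma^N$ and $k\ge2$. For every $\gamma\ge0$ we have $\phi_\gamma(x)-\gamma(k-1)\le\cost_k(x)$. For some $\gamma\in[0,2N/k]$, the two sides differ by at most $2\gamma$.
\end{lemma}
\begin{proof}
The inequality is immediate from the definitions. At price $2N/k$, every optimal partition has at most $k/2+1\le k$ pieces, because $\phi_\gamma(x)\le N$. Let $\gamma$ be the least price at which some optimal partition $P$ has at most $k$ pieces. If $\gamma=0$ we are done. Otherwise, as there are finitely many partitions, some partition $Q$ with more than $k$ pieces is also optimal at price $\gamma$.

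Let $R_c$ follow $P$ on the first $c$ symbols and $Q$ on the rest, with a cut after position $c$. Let $R'_c$ be the opposite splice. Then
\[
\pen_\gamma(R_c)+\pen_\gamma(R'_c)\le\pen_\gamma(P)+\pen_\gamma(Q)+2\gamma .
\]
Since $\pen_\gamma(R'_c)\ge\phi_\gamma(x)$, we get $\pen_\gamma(R_c)\le\phi_\gamma(x)+2\gamma$. As $c$ goes from 0 to $N$, the number of pieces of $R_c$ goes from $|Q|$ to $|P|$, and decreases by at most one per step. So some $R_c$ has exactly $k$ pieces, and $\cost_k(x)+\gamma(k-1)\le\phi_\gamma(x)+2\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:piecewise}]
It suffices to achieve error $O(\eps)$. Break ties in the real coordinate using an independent uniform number. Allowing intervals to split an atom in this way does not change $\opt_k$, because the whole atom can be given to the best of the pieces that share it.

If $\cH_k$ pseudo-shatters $n$ points, then applying the Sauer--Shelah lemma in each piece gives
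\[
2^n\le\binom{n+k}k\left(\frac{e(n+kd)}{kd}\right)^{kd}.
\]
So $\cH_k$ has pseudo-dimension $O(kd)$. For a $[0,1]$-valued class of pseudo-dimension $D$, a sample of size $O(D/\eps^2)$ estimates all expectations to within $\eps$ with probability $0.9$ \cite{LLS01}. Hence, for a suitable $N=\Theta(kd/\eps^2)$, the sorted list $x$ of $N$ samples satisfies
\[
|\cost_k(x)/N-\opt_k(\cD)|\le\eps
\]
with probability $0.9$.

Put $K=N/k$, $\ell=\lceil K/\eps\rceil$ and $\rho=C'\ell/(\eps^2\log k)$, for a large constant $C'$. Then $\rho N$ is within the claimed sample bound. If $\rho\ge1$, draw all of $x$ and compute $\cost_k(x)$. Otherwise $\log k\ge C'/\eps^2$, and we proceed as follows.

Let $\Gamma$ be the set of multiples of $\eps K$ in $[0,3K]$. Since $\phi_\gamma$ is non-decreasing in $\gamma$, we can round the price in Lemma~\ref{lem:dual} up to a point of $\Gamma$ and obtain
\[
0\le\cost_k(x)-\max_{\gamma\in\Gamma}\big(\phi_\gamma(x)-\gamma(k-1)\big)\le\eps N+4K=O(\eps N).
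\]
Cut $[N]$ into blocks of length $\ell$, the last possibly shorter. Choose a block with probability proportional to its length, read it, and output its $\phi_\gamma$ value divided by its length. This defines an $\ell$-query statistic. By \eqref{eq:additive}, it is within $\gamma/\ell\le3\eps$ of $\phi_\gamma/N$.

By Corollary~\ref{cor:parameter} and a union bound over the $O(1/\eps)$ prices, one $\rho$-trace of $x$ estimates every $\phi_\gamma(x)/N$ to within $O(\eps)$, with probability $0.9$. By Fact~\ref{fact:samples}, the trace takes $\Bin(N,\rho)$ samples, which is at most $2\rho N$ with probability $0.99$.
\end{proof}

For $k$-alternating functions, the algorithm uses only the sorted labels, so it works under the parity trace. Estimating $\opt_k$ in particular solves the testing problem. So for small constant $\eps$, the $\Omega(k/\log k)$ testing lower bound of \cite{BFH21} shows that Theorem~\ref{thm:piecewise} is tight.

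\begin{corollary}
If the difference of two densities on $\R$ changes sign at most $k\ge2$ times, their total variation distance can be estimated to within $\eps$ from $O(k/(\eps^7\log k))$ samples of each.
\end{corollary}
\begin{proof}
Draw from either density with probability $1/2$, and label the point by its source. The Bayes classifier is $k$-alternating, and its error is $(1-\mathrm{TV})/2$.
\end{proof}

\section{Property Testing in the Trace Reconstruction Model}

For a language $L$, let $\ed(x,L)$ be the edit distance from $x$ to the nearest word of $L$, of any length.

\subsection{Single-Trace Upper Bounds}

\begin{theorem}
\label{thm:regular}
Let $L$ be a nonempty language accepted by a nondeterministic automaton with $s$ states. Then $\ed(x,L)$ can be estimated to within $\eps N$, with probability $2/3$, from one trace of expected size $\mathrm{poly}(s/\eps)\cdot N/\log N$.
\end{theorem}
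\begin{proof}
We may assume that $\log N\ge s/\eps$, since otherwise the bound allows us to read all of $x$. Remove the states that lie on no accepting path. For a strongly connected component $\Gamma$, let $\phi_\Gamma(w)$ be the least edit distance from $w$ to the label of a path inside $\Gamma$, possibly the empty path. Two paths in $\Gamma$ can be joined using at most $s$ extra symbols. So $\phi_\Gamma$ satisfies \eqref{eq:additive} with $s$ in place of $\gamma$.

Call a sequence of components a \emph{chain} if each is reachable from the previous one. Up to an additive $O(s^2)$, the distance $\ed(x,L)$ equals the minimum of $\sum_i\phi_{\Gamma_i}(x^{(i)})$ over chains of $r\le s$ components and factorizations $x=x^{(1)}\cdots x^{(r)}$. For one direction, split an accepting path into its components. For the other, join the $r$ paths to each other and to an initial and a final state.

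Cut $x$ into $R=\lceil s/\eps\rceil$ regions of nearly equal length, and cut each region into blocks of length $R$, the last possibly shorter. Moving the cuts of a factorization to region boundaries changes its value by $O(sN/R)$. Cutting at all block boundaries changes it by a further $O(sN/R+sR)$. So, up to $O(\eps N)$, the distance is
\[
\min_{\text{chains }\Gamma_1,\dots,\Gamma_R}\ \sum_{j=1}^R\ \sum_{\text{blocks }w\text{ in region }j}\phi_{\Gamma_j}(w),
\]
where components may now repeat.

Sample $O(\eps^{-2}\log(Rs/\eps))$ blocks from each region. With probability $1-\eps$, this estimates every inner sum, for every component, to within $\eps N/R$. We obtain a $\mathrm{poly}(s/\eps)$-query statistic within $O(\eps)$ of $\ed(x,L)/N$. Apply Corollary~\ref{cor:parameter} and rescale $\eps$.
\end{proof}

Theorem~\ref{thm:piecewise} also improves the tester of \cite{FH23} for strings with at most $n$ runs. The function $\cost_n$, for the two constant predictors, is the Hamming distance to this property. It is also the edit distance, since it vanishes on the property and changes by at most 1 per edit. By Fact~\ref{fact:poisson}, a trace supplies the sorted labels of independent uniform positions. So for constant $\eps$, one trace of size $O(n/\log n)$ estimates this distance to within $\eps N$. This matches the lower bound of \cite{FH23}, whose upper bound was $O(n)$.

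\subsection{Lower Bounds}

We use the following result, in the form stated in \cite[Section~6.8]{FH23}.

\begin{theorem}[\cite{VV11}]
\label{thm:vv}
Let $\delta>0$ be a sufficiently small constant. Among distributions on $[n]$ whose nonzero probabilities are at least $1/n$, distinguishing support size at least $(1-\delta)n$ from support size at most $(1+\delta)n/2$ requires $\Omega(n/\log n)$ samples.
\end{theorem}

\begin{theorem}
\label{thm:regular-lower}
There is a constant $K$ such that, for $L=(0^K1^K)^*$ and $N$ divisible by $2K$, distinguishing $\ed(x,L)\le N/100$ from $\ed(x,L)\ge N/5$ with one trace requires expected size $\Omega(N/\log N)$.
\end{theorem}
\begin{proof}
Let $n=N/(2K)$, and let $\pi$ be an instance of Theorem~\ref{thm:vv}. Draw $N$ pairs $(i,z)$, where $i\sim\pi$ and $z$ is a uniform bit. Sort them, and let $x$ be the resulting string of bits.

If $\pi$ has large support, it is within total variation distance $\delta$ of uniform. The distance from $x$ to $(0^K1^K)^n$ is at most the sum, over the $2n$ possible pairs, of the difference between the pair's count and $K$. By Cauchy--Schwarz this sum has expectation at most $2\delta N+N/\sqrt K$. For small $\delta$ and large $K$, it is at most $N/100$ with probability $0.99$.

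If $\pi$ has small support, then $x$ has at most $(1+\delta)n$ runs. In a word $w\in L$, any $l$ equal symbols span at least $2l-K$ positions. So a common subsequence of $x$ and $w$ has length at most $(|w|+(1+\delta)nK)/2$, and
\[
\ed(x,w)\ge\max\{N,|w|\}-\frac{|w|}2-\frac{(1+\delta)N}4\ge\frac N5 .
\]
By Fact~\ref{fact:samples}, a $\rho$-trace of $x$ takes $\Bin(N,\rho)$ samples from $\pi$. A constant number of repetitions of the trace tester therefore solves the problem in Theorem~\ref{thm:vv}, so $\rho N=\Omega(n/\log n)$.
\end{proof}

The proof of Theorem~\ref{thm:regular} gives this language a constant-query tolerant tester. So for constant $q$, the bound $N/\log N$ in Theorem~\ref{thm:intro} cannot be improved, even for binary strings.

\begin{thebibliography}{CFHPS26}
\small
\bibitem[AKNS01]{AKNS01} N.~Alon, M.~Krivelevich, I.~Newman, and M.~Szegedy. Regular languages are testable with a constant number of queries. \emph{SIAM J. Comput.}, 2001.
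\bibitem[BFH21]{BFH21} E.~Blais, R.~Ferreira Pinto Jr., and N.~Harms. VC dimension and distribution-free sample-based testing. \emph{STOC}, 2021.
\bibitem[BH18]{BH18} A.~Blum and L.~Hu. Active tolerant testing. \emph{COLT}, 2018.
\bibitem[BVW26]{BVW26} A.~Burudgunte, P.~Valiant, and H.~Wang. Quasipolynomial trace reconstruction. arXiv:2607.04073, 2026.
\bibitem[CDLSS21]{CDLSS21} X.~Chen, A.~De, C.~H.~Lee, R.~Servedio, and S.~Sinha. Polynomial-time trace reconstruction in the smoothed complexity model. \emph{SODA}, 2021.
\bibitem[CFHPS26]{CFHPS26} X.~Chen, R.~Ferreira Pinto Jr., N.~Harms, S.~Patel, and R.~Servedio. Distribution-free halfspace testing with samples. arXiv:2608.11346, 2026.
\bibitem[DGL21]{DGL21} M.~Dall'Agnol, T.~Gur, and O.~Lachish. A structural theorem for local algorithms with applications to coding, testing, and privacy. \emph{SODA}, 2021.
\bibitem[DKN15]{DKN15} I.~Diakonikolas, D.~Kane, and V.~Nikishkin. Optimal algorithms and lower bounds for testing closeness of structured distributions. \emph{FOCS}, 2015.
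\bibitem[FH23]{FH23} R.~Ferreira Pinto Jr.\ and N.~Harms. Distribution testing under the parity trace. arXiv:2304.01374, 2023.
\bibitem[FH25]{FH25} R.~Ferreira Pinto Jr.\ and N.~Harms. Testing support size more efficiently than learning histograms. \emph{STOC}, 2025.
\bibitem[FLV15]{FLV15} E.~Fischer, O.~Lachish, and Y.~Vasudev. Trading query complexity for sample-based testing and multi-testing scalability. \emph{FOCS}, 2015.
\bibitem[FMR10]{FMR10} E.~Fischer, F.~Magniez, and M.~de Rougemont. Approximate satisfiability and equivalence. \emph{SIAM J. Comput.}, 2010.
\bibitem[GGR98]{GGR98} O.~Goldreich, S.~Goldwasser, and D.~Ron. Property testing and its connection to learning and approximation. \emph{J. ACM}, 1998.
\bibitem[GR16]{GR16} O.~Goldreich and D.~Ron. On sample-based testers. \emph{ACM Trans. Comput. Theory}, 2016.
\bibitem[GT56]{GT56} I.~J.~Good and G.~H.~Toulmin. The number of new species, and the increase in population coverage, when a sample is increased. \emph{Biometrika}, 1956.
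\bibitem[KV18]{KV18} W.~Kong and G.~Valiant. Estimating learnability in the sublinear data regime. \emph{NeurIPS}, 2018.
\bibitem[LLS01]{LLS01} Y.~Li, P.~Long, and A.~Srinivasan. Improved bounds on the sample complexity of learning. \emph{J. Comput. Syst. Sci.}, 2001.
\bibitem[MS13]{MS13} A.~Moitra and M.~Saks. A polynomial time algorithm for lossy population recovery. \emph{FOCS}, 2013.
\bibitem[Ope26]{Ope26} OpenAI. Quantitative lower bounds for trace reconstruction. Preprint, github.com/openai/math, 2026.
\bibitem[OSW16]{OSW16} A.~Orlitsky, A.~T.~Suresh, and Y.~Wu. Optimal prediction of the number of unseen species. \emph{PNAS}, 2016.
\bibitem[PSW17]{PSW17} Y.~Polyanskiy, A.~T.~Suresh, and Y.~Wu. Sample complexity of population recovery. \emph{COLT}, 2017.
\bibitem[VV11]{VV11} G.~Valiant and P.~Valiant. Estimating the unseen: an $n/\log n$-sample estimator for entropy and support size, shown optimal via new CLTs. \emph{STOC}, 2011.
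\bibitem[Wan26]{Wan26} Q.~Wang. Optimal support size testing. arXiv:2610.18723, 2026.
\bibitem[WY19]{WY19} Y.~Wu and P.~Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.}, 2019.
\end{thebibliography}

\end{document}
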